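\documentclass[pre,aps,nofootinbib,notitlepage,10pt]{revtex4-2}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hA}{\mathcal{A}}
\newcommand{\hB}{\mathcal{B}}
\newcommand{\hE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\hK}{\mathcal{K}}
\newcommand{\hR}{\mathcal{R}}
\newcommand{\hV}{\mathcal{V}}
\newcommand{\lin}[1]{\mathcal{L}(#1)}
\newcommand{\TrA}{\Tr_{\hA}}
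\newcommand{\TrB}{\Tr_{\hB}}
\newcommand{\dsw}{\tilde{\vartheta}}
\newcommand{\ea}{\tilde{\alpha}}
\newcommand{\ame}{\alpha_{\mathrm{me}}}
\newcommand{\act}{\alpha_{\mathrm{act}}}

\begin{document}

\title{Activating the theta function of a non-commutative graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stahlke proved a duality relation between the weighted theta functions of a
non-commutative graph $S$ and of its complement. He asked whether the activation
theorem of Ac\'in, Duan, Roberson, Sainz, and Winter also extends to non-commutative
graphs. We strengthen his duality relation to a statement about zero-error codes, and
answer the question. With entanglement assistance the answer is yes:
$\sup_T \ea(S\ot T)/\dsw(S\ot T)=1$ for every $S$, and there is a weighted version.

The error is bounded independently of the dimension. For $S\ot T$ to carry $M$
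messages, a helper with $\dsw(T)\le M/\dsw(S)+3$ suffices. As $M\to\infty$ the constant
$3$ can be lowered to $1$, and this is optimal. The supremum need not be attained.
Activation fails in general without entanglement, and it also fails if the helper must
be a classical graph.
\end{abstract}

\maketitle

\section{Introduction}

The Lov\'asz number $\vartheta$ is multiplicative under the strong product and bounds
the independence number $\alpha$ from above~\cite{lovasz}. Its vertex-weighted version
satisfies the duality relation
$\vartheta(G,w)\,\vartheta(\overline G,x)\ge\langle w,x\rangle$, and for each $w$ some
nonzero $x$ gives equality~\cite{gls}. There is a combinatorial reason for the
inequality: the diagonal of $G\boxtimes\overline G$ is an independent set of weight
$\langle w,x\rangle$. From this, Ac\'in, Duan, Roberson, Sainz, and Winter~\cite{adrsw}
deduced that the Lov\'asz bound can always be \emph{activated} by a helper graph,
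\begin{align}
  \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta(G\boxtimes H)}=1. \label{eq:adrsw}
\end{align}

For quantum channels, Duan, Severini, and Winter~\cite{dsw} replaced graphs by operator
systems, called non-commutative graphs. They defined a multiplicative function $\dsw$
that bounds the entanglement-assisted independence number $\ea$. The bound is not tight
even after regularization, as shown by Wang and Duan~\cite{wangduan}, and recently for
classical graphs by Li~\cite{li}. Stahlke~\cite{stahlke} introduced a weighted $\dsw$
and proved the corresponding duality relation by semidefinite programming. His proof
supplies no independent set, and he left the extension of~\eqref{eq:adrsw} as an open
problem. We know of no later progress on it.

Here we construct the missing codes. They show that the factor $\dsw(S,W)$ in Stahlke's
inequality can be replaced by the weight of actual zero-error codes, per unit of $\dsw$
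borrowed from a helper $T$ (Theorem~\ref{thm:duality}). This gives~\eqref{eq:adrsw} for
$\ea$ and $\dsw$. We then ask for the least possible $\dsw(T)$ when $M$ messages are to
be sent. It is at least $M/\dsw(S)$, and we show that it is at most $M/\dsw(S)+1+o(1)$,
where the $1$ cannot be improved (Theorem~\ref{thm:cost}). Our helpers are
non-commutative and our codes use entanglement, even when $S$ is classical. For general
$S$ both features are necessary (Theorem~\ref{thm:fail}).

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:helper} finds the best
helper for a given encoding. Section~\ref{sec:duality} proves the stronger duality
relation. Section~\ref{sec:cost} treats the error term, with the longest construction
deferred to Appendix~\ref{app:one}. Section~\ref{sec:fail} contains the negative
results.

\section{Notation and basic definitions}
\label{sec:notation}

Hilbert spaces are finite dimensional and have a fixed orthonormal basis, which defines
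transposes and complex conjugates. Throughout, $n=\dim\hA$, and $\hB$ and $\hat\hA$ are
copies of $\hA$. We write $\ket\Phi=\sum_i\ket i\ot\ket i$, and $\norm\cdot$ is the
operator norm. Identity factors are omitted and tensor factors are reordered freely. For
example, if $y$ acts on $\hA\ot\hH$ and $\psi$ maps $\hK$ to $\hA\ot\hR$, then
$\psi^\dag y\psi$ acts on $\hK\ot\hH$.

A \emph{non-commutative graph} is a subspace $S\subseteq\lin\hA$ with $I\in S$ and
$S=S^\dag$. Its complement is $S^c=S^\perp+\C I$, where $\perp$ refers to the
Hilbert--Schmidt inner product. Its complex conjugate is $\bar S=S^T$. A classical
graph $H$ gives $S_H=\operatorname{span}\{\ket i\bra j: i=j\text{ or }i\sim j\}$.

For a weight $W\ge0$ on $\hA$, put $\ket{\sqrt W}=(\sqrt W\ot I)\ket\Phi$. The weighted
theta function has the two forms~\cite[Sec.~III]{stahlke}
\begin{align}
  \dsw(S,W)
  &=\max\{\norm{\sqrt W(I+Z)\sqrt W}: Z\in S^\perp\ot\lin\hB,\ I+Z\ge0\}
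    \label{eq:max}\\
  &=\min\{\norm{\TrA y}: y\in S\ot\lin\hB,\ y\ge\proj{\sqrt W}\}. \label{eq:min}
\end{align}
The maximum does not grow if $\hB$ is replaced by another space $\hH$, since $\hH$ can
be compressed to the support of the marginal of a top eigenvector. The function
$\dsw(S,W)$ is continuous and homogeneous in $W$. We put $\dsw(S)=\dsw(S,I)$. Then
$\dsw(\bar S)=\dsw(S)\ge1$ and $\dsw(S\ot T)=\dsw(S)\dsw(T)$~\cite{dsw}. Stahlke's
duality theorem~\cite[Sec.~IV]{stahlke}, applied to $S^c$, states that
\begin{align}
  \dsw(S,W)=\max\{n\Tr(WX): X\ge0,\ \dsw(S^c,X)\le1\}. \label{eq:stahlke}
\end{align}

We use the purified form of the codes in~\cite{dsw}. Here $\hE$ is discarded by the
sender and $\hR$ is the receiver's share of the entanglement.

\begin{definition}
A \emph{code} for $S$ with $M$ messages is a family of vectors
$\ket{\psi_1},\dots,\ket{\psi_M}\in\hA\ot\hE\ot\hR$ that have the same nonzero marginal
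$\rho$ on $\hR$ and satisfy
\begin{align}
  \bra{\psi_m}s\ot x\ot I\ket{\psi_{m'}}=0
  \qquad(s\in S,\ x\in\lin\hE,\ m\ne m').
\end{align}
The largest $M$ is $\ea(S)$. The largest $M$ with $\dim\hR=1$ is $\alpha(S)$.

A code is \emph{flat} if $\rho$ is a multiple of a projector, that is, if the shared
state is maximally entangled. Writing $\sigma_m$ for the normalized marginal of
$\ket{\psi_m}$ on $\hA$, we define
\begin{align}
  \ame(S,W)=\sup\Big\{\sum_m\Tr(W\sigma_m):\text{flat codes for }S\Big\}.
\end{align}
\end{definition}

Clearly $\ame(S,I)\le\ea(S)$. An independent set of a classical graph is a flat code,
and for diagonal $W$ the sum above is its usual weight.

\section{Helper graphs}
\label{sec:helper}

The helpers of~\cite{adrsw} are blow-ups of $\overline G$. They have one vertex per
message, and they separate two messages only when $G$ fails to. We now define a
non-commutative counterpart.

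\begin{definition}
An \emph{encoding} of size $M$ is a family of operators
$\psi_1,\dots,\psi_M:\hK\to\hA\ot\hR$ such that, with $\tau_m=\psi_m\psi_m^\dag$, the
marginal $\rho=\TrA\tau_m$ is nonzero and independent of $m$. We put
$\sigma_m=\Tr_\hR\tau_m/\Tr\rho$. The \emph{helper} of the encoding is the complex
conjugate $T_\psi$ of $J_\psi^\perp$, where
\begin{align}
  J_\psi=\operatorname{span}\{\ket m\bra{m'}\ot\psi_m^\dag s\psi_{m'}:
  s\in S,\ m\ne m'\}\subseteq\lin{\C^M\ot\hK}.
\end{align}
\end{definition}

The space $J_\psi$ is traceless and closed under adjoints, so $T_\psi$ is a
non-commutative graph.

An \emph{$S$-matrix} of size $M$ is a Hermitian operator
$Y=\sum_{m\ne m'}\ket m\bra{m'}\ot Y_{mm'}$ with all $Y_{mm'}\in S\ot\lin\hH$, for some
$\hH$. Its diagonal blocks vanish. We identify a family $(\psi_m)$ with the
block-diagonal operator $\psi=\sum_m\proj m\ot\psi_m$. The Hermitian elements of
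$J_\psi\ot\lin\hH$ are exactly the operators $\psi^\dag Y\psi$, so~\eqref{eq:max} gives
\begin{align}
  \dsw(T_\psi)=\max\{\norm{I+\psi^\dag Y\psi}:
  Y\text{ an $S$-matrix},\ I+\psi^\dag Y\psi\ge0\}. \label{eq:Tpsi}
\end{align}

\begin{lemma}\label{lem:helper}
(i) For every encoding of size $M$, the graph $S\ot T_\psi$ has a code with $M$
messages whose marginals on $\hA\ot\hR$ are the $\tau_m$.

(ii) For every code for $S\ot T$ there is an encoding with
$\dsw(T_\psi)\le\dsw(T)$ whose $\tau_m$ are the marginals of the code on $\hA\ot\hR$.
\end{lemma}
\begin{proof}
Identify operators $\psi_m:\hK\to\hA\ot\hR$ with vectors
$\ket{\psi_m}=\sum_k\psi_m\ket k\ot\ket k$. The marginal of $\ket{\psi_m}$ on
$\hA\ot\hR$ is $\tau_m$, and for $x\in\lin\hK$,
\begin{align}
  \bra{\psi_m}s\ot x\ket{\psi_{m'}}=\Tr(\psi_m^\dag s\psi_{m'}\,x^T). \label{eq:vec}
\end{align}

(i): Take the vectors $\ket m\ot\ket{\psi_m}$ and $\hE=\C$. By~\eqref{eq:vec}, the
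$(m,m')$ matrix element of $s\ot t$ is
$\Tr((\ket m\bra{m'}\ot\psi_m^\dag s\psi_{m'})t^T)$. It vanishes for $m\ne m'$ and
$t\in T_\psi$.

(ii): Let $T\subseteq\lin{\hA'}$ and regard the codewords as operators from
$\hK=\hA'\ot\hE$ to $\hA\ot\hR$. By~\eqref{eq:vec},
$\psi_m^\dag s\psi_{m'}\in\bar T^\perp\ot\lin\hE$ for $m\ne m'$. Thus each feasible
$\psi^\dag Y\psi$ in~\eqref{eq:Tpsi} is feasible in~\eqref{eq:max} for $\bar T$, with
auxiliary space $\C^M\ot\hE\ot\hH$.
\end{proof}

The next lemma bounds $\dsw(T_\psi)$ from below. Part (i) is an operator
Cauchy--Schwarz inequality, and part (ii) adapts the proof of $\ea\le\dsw$
in~\cite{dsw}.

\begin{lemma}\label{lem:lower}
Let $\psi$ be an encoding, let $y\in S\ot\lin\hB$ satisfy $y\ge\proj v$, and put
$W=\TrB\proj v$. Then
\begin{itemize}
\item[(i)] $\norm{\psi_m^\dag y\psi_m}\le\norm{\TrA(X^{-1}y)}\,\norm{\TrA(X\tau_m)}$
for every $X>0$ on $\hA$;
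\item[(ii)] $\norm{\sum_m\TrA(W\tau_m)}\le\dsw(T_\psi)\,
\max_m\norm{\psi_m^\dag y\psi_m}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): This part uses only $y\ge0$. Replacing $y$ by $X^{-1/2}yX^{-1/2}$ and $\psi_m$ by
$X^{1/2}\psi_m$, we may take $X=I$. For basis vectors $\ket i\in\hA$ put
$G_i=\sqrt y\ket i$ and $F_i=\bra i\psi_m$. Then $\sqrt y\,\psi_m=\sum_iG_i\ot F_i$ is
the product of the row $(I\ot F_i)_i$ and the column $(G_i\ot I)_i$. Their squared
norms are $\norm{\TrA\tau_m}$ and $\norm{\TrA y}$.

(ii): Let $\beta>0$ be any upper bound on the norms $\norm{\psi_m^\dag y\psi_m}$, and
let $\Psi$ be the row $(\psi_1,\dots,\psi_M)$. With $Y_{mm'}=y/\beta$ for $m\ne m'$,
\begin{align}
  I+\psi^\dag Y\psi\ge\beta^{-1}\Psi^\dag y\Psi\ge\beta^{-1}\Psi^\dag\proj v\Psi\ge0.
\end{align}
The operator $\Psi^\dag\proj v\Psi$ has the same norm as
$\bra v\Psi\Psi^\dag\ket v=\sum_m\TrA(W\tau_m)$. Now use~\eqref{eq:Tpsi}.
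\end{proof}

\begin{corollary}\label{cor:converse}
For all $S,T$ and $W\ge0$ we have $\ea(S\ot T)\le\dsw(S)\dsw(T)$ and
$\ame(S\ot T,W\ot I)\le\dsw(S,W)\dsw(T)$.
\end{corollary}
\begin{proof}
Pass from a code to an encoding by Lemma~\ref{lem:helper}(ii), and scale so that
$\norm\rho=1$. Lemma~\ref{lem:lower}, with $X=I$ and $y$ optimal in~\eqref{eq:min},
gives $\norm{\sum_m\TrA(W\tau_m)}\le\dsw(S,W)\dsw(T)$. For $W=I$ the left side is $M$.
For a flat code, $\sum_m\TrA(W\tau_m)$ is supported on the projector $\rho$. Its norm
is then at least its trace divided by $\Tr\rho$, which is $\sum_m\Tr(W\sigma_m)$.
\end{proof}

\section{Duality}
\label{sec:duality}

For classical graphs, the diagonal independent set fits between the two sides of the
duality relation. For non-commutative graphs we fit in the \emph{activated weight}
\begin{align}
  \act(S,W)=\sup_T\frac{\ame(S\ot T,W\ot I)}{\dsw(T)},
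\end{align}
where $T$ ranges over all non-commutative graphs.

\begin{theorem}\label{thm:duality}
For every non-commutative graph $S\subseteq\lin\hA$ and all $W,X\ge0$,
\begin{align}
  \dsw(S,W)\,\dsw(S^c,X)\ \ge\ \act(S,W)\,\dsw(S^c,X)\ \ge\ n\Tr(WX).
  \label{eq:chain}
\end{align}
Consequently $\act(S,W)=\dsw(S,W)$. In particular,
\begin{align}
  \sup_T\frac{\ea(S\ot T)}{\dsw(S\ot T)}=1, \label{eq:activation}
\end{align}
and maximally entangled states suffice.
\end{theorem}

The outer inequality in~\eqref{eq:chain} is Stahlke's. Our proof of~\eqref{eq:chain}
does not use it.

The codes work as follows. The two parties share a coherent random pair $p$ of
messages. If her message lies in $p$, the sender puts half of a maximally entangled
state into $S$. Otherwise she sends a fixed signal $\chi$. The first case is rare, and
its purpose is to force $\norm{\TrA Y_{mm'}}\le1$ in~\eqref{eq:Tpsi}.

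\begin{lemma}\label{lem:switch}
Let $M\ge3$ and $\chi:\hK'\to\hA\ot\hR'$, and suppose that $\rho'=\TrA\chi\chi^\dag$
has norm $1$. Suppose that, for all $S$-matrices $Y'$ of size $M-2$,
\begin{align}
  \chi^\dag Y'\chi\ge-I\quad\text{and}\quad\TrA Y'\le(M-3)I
  \qquad\Longrightarrow\qquad\chi^\dag Y'\chi\le\mu I. \label{eq:hyp}
\end{align}
Then there is an encoding of size $M$ with
\begin{align}
  \dsw(T_\psi)\le3+\mu,\qquad\rho=I\ot\rho',\qquad
  \sum_m\sigma_m=(M-2)\frac{\Tr_{\hR'}\chi\chi^\dag}{\Tr\rho'}+\frac2nI.
\end{align}
\end{lemma}
\begin{proof}
Taking $Y'=0$ shows that $\mu\ge0$. Define two operators into $\hA\ot\hat\hA\ot\hR'$ by
\begin{align}
  f=\chi\ot I_{\hat\hA},\qquad g=\ket\Phi_{\hA\hat\hA}\ot\sqrt{\rho'}.
\end{align}
Extend both by zero to the direct sum of their domains. They satisfy
\begin{align}
  \TrA ff^\dag=\TrA gg^\dag=I_{\hat\hA}\ot\rho',\qquad
  f^\dag sf=\chi^\dag s\chi\ot I,\qquad g^\dag sg=\Tr(s)\rho',
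\end{align}
where the last two operators are also extended by zero. Let
$\psi_m=\bigoplus_p\psi_{m,p}$, where $p$ runs over the two-element subsets of
$\{1,\dots,M\}$, with $\psi_{m,p}=g$ if $m\in p$ and $\psi_{m,p}=f$ otherwise. This is
an encoding with $\rho=I\ot\rho'$. Each $m$ lies in a fraction $2/M$ of the pairs,
which gives the formula for $\sum_m\sigma_m$.

Let $Y$ be feasible in~\eqref{eq:Tpsi}. Then $I+\psi^\dag Y\psi=\bigoplus_pB_p$ with
each $B_p\ge0$. For $p=\{m,m'\}$, the principal submatrix of $B_p$ on the messages in
$p$ is
\begin{align}
  \begin{pmatrix}I&\TrA Y_{mm'}\ot\rho'\\ \TrA Y_{m'm}\ot\rho'&I\end{pmatrix}.
\end{align}
It is positive semidefinite and $\norm{\rho'}=1$. Hence $\norm{\TrA Y_{mm'}}\le1$, and
this submatrix has norm at most $2$.

Now fix $p$ and let $Y'$ be the restriction of $Y$ to the other $M-2$ messages. All
off-diagonal blocks of $\TrA Y'$ are contractions, so $\norm{\TrA Y'}\le M-3$. The
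principal submatrix of $B_p$ on these messages is $I+f^\dag Y'f\ge0$. By~\eqref{eq:hyp}
its norm is at most $1+\mu$. The norm of a positive semidefinite $2\times2$ block
matrix is at most the sum of the norms of its diagonal blocks. Therefore
$\norm{B_p}\le3+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The first inequality of~\eqref{eq:chain} is Corollary~\ref{cor:converse}. For the
second, continuity and homogeneity let us assume that $X>0$ and $\Tr X=1$. Put
$\gamma=\dsw(S^c,X)/n$. We claim that
\begin{align}
  \sqrt X\,y\sqrt X\le\gamma\,I\ot\TrA y
  \qquad\text{whenever }0\le y\in S\ot\lin\hH. \label{eq:key}
\end{align}
By continuity we may assume that $\TrA y$ is invertible. After conjugating on $\hH$ we
may assume that $\TrA y=I$. Then $ny-I\in(S^c)^\perp\ot\lin\hH$, and~\eqref{eq:key}
follows from~\eqref{eq:max}.

Apply Lemma~\ref{lem:switch} with $\chi=\sqrt X$, $\hK'=\hA$ and $\hR'=\C$. If
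$\sqrt XY'\sqrt X\ge-I$, then $y=Y'+\norm{X^{-1}}I$ is positive semidefinite and lies
in $S\ot\lin{\C^{M-2}\ot\hH}$. By~\eqref{eq:key}, hypothesis~\eqref{eq:hyp} holds with
$\mu=\gamma(M-3+n\norm{X^{-1}})$. The resulting encoding has $\rho=I$ and
$\sum_m\sigma_m\ge(M-2)X$. Lemma~\ref{lem:helper}(i) turns it into a flat code, so
\begin{align}
  \act(S,W)\ge\frac{(M-2)\Tr(WX)}{3+\gamma(M-3+n\norm{X^{-1}})}.
\end{align}
Letting $M\to\infty$ proves~\eqref{eq:chain}. Choosing $X$ optimal
in~\eqref{eq:stahlke} gives $\act(S,W)=\dsw(S,W)$. For~\eqref{eq:activation}, take
$W=I$ and use $\ame(S\ot T,I)\le\ea(S\ot T)\le\dsw(S\ot T)$.
\end{proof}

As in the classical case~\cite{adrsw}, activation implies that no multiplicative bound
improves on theta everywhere. Write $\Theta_*(S)=\sup_k\ea(S^{\ot k})^{1/k}$ for the
entanglement-assisted Shannon capacity.

\begin{corollary}\label{cor:minimal}
Let $f\ge0$ satisfy $\ea(S\ot T)\le f(S)f(T)$ for all $S,T$. If $f\le\dsw$, then
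$f=\dsw$. Also, every $S$ satisfies $\sup_T\Theta_*(S\ot T)/\Theta_*(T)\ge\dsw(S)$.
\end{corollary}
\begin{proof}
Both $f(S)$ and $\Theta_*(S\ot T)/\Theta_*(T)$ are at least $\ea(S\ot T)/\dsw(T)$. The
supremum of this over $T$ is $\dsw(S)$.
\end{proof}

The first statement applies to every point of the entanglement-assisted asymptotic
spectrum of non-commutative graphs~\cite{lizuiddam}. That $\Theta_*$ can be strictly
supermultiplicative is already known~\cite{li}. The second statement shows that this
happens at every $S$ with $\Theta_*(S)<\dsw(S)$.

\section{The cost of activation}
\label{sec:cost}

For a classical graph on $n$ vertices, the helpers of~\cite{adrsw} miss the Lov\'asz
bound by at most $n^2$. To measure the error here, define
\begin{align}
  \kappa(S,M)=\inf\{\dsw(T):\ea(S\ot T)\ge M\}.
\end{align}
By Lemma~\ref{lem:helper}, this is the infimum of $\dsw(T_\psi)$ over encodings of size
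$M$. Our lower bounds use one family of graphs, which already appears in~\cite{dsw}.

\begin{example}\label{ex:Sd}
Let $d\ge2$ and $\hA=\C^d$. Let $E$ project onto the first basis vector and let
$Q=I-E$. Define
\begin{align}
  S_d=\{s:\Tr s=d\Tr(Es)\},\qquad
  y_d=\proj\Phi+\tfrac1{d-1}E\ot Q+Q\ot E.
\end{align}
Then
\begin{align}
  \TrA y_d=d\,\TrA(Ey_d)=dE+\tfrac d{d-1}Q,\qquad\TrB y_d=2I. \label{eq:yd}
\end{align}
So $y_d\in S_d\ot\lin\hB$, and~\eqref{eq:min} gives $\dsw(S_d)\le d$. Taking $Z=dE-I$
in~\eqref{eq:max} shows that $\dsw(S_d)=d$.
\end{example}

\begin{theorem}\label{thm:cost}
Let $S$ be a non-commutative graph and $\lambda=\dsw(S)$.
\begin{itemize}
\item[(i)] For $M\ge3$,
$\quad\dfrac M\lambda\le\kappa(S,M)\le\dfrac{M-3}\lambda+3$.
\item[(ii)] For $M\ge8\lambda+1$,
$\quad\kappa(S,M)\le\dfrac M\lambda+1+\dfrac{6\lambda}{M-1}$.
\item[(iii)] For $d\ge2$ and $M\ge1$,
$\quad\kappa(S_d,M)\ge\dfrac Md+\dfrac{(d-1)(d-2)M}{d\,(dM+d-2)}$.
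\end{itemize}
Consequently,
\begin{align}
  \sup_S\ \limsup_{M\to\infty}\Big(\kappa(S,M)-\frac M{\dsw(S)}\Big)=1.
  \label{eq:one}
\end{align}
\end{theorem}

For the upper bounds, the shared state is built from an optimal solution
of~\eqref{eq:max}. Put $\hR'=\hat\hA\ot\hB$. For $P\ge0$ on $\hR'$ define
\begin{align}
  \chi_P=\sqrt P\,(\ket\Phi_{\hA\hat\hA}\ot I_\hB):\ \hB\to\hA\ot\hR'.
\end{align}
Since $\TrA\proj\Phi=I_{\hat\hA}$, we have
\begin{align}
  \TrA\chi_P\chi_{P'}^\dag=\sqrt P\sqrt{P'},\qquad
  \chi_P^\dag s\chi_P=\bra\Phi s\ot P\ket\Phi. \label{eq:chi}
\end{align}
Fix $Z_0\in\bar S^\perp\ot\lin\hB$, acting on $\hR'$, with $I+Z_0\ge0$ and
$\norm{I+Z_0}=\lambda$. The identity $\bra\Phi s\ot z\ket\Phi=\Tr(s^Tz)$ gives
\begin{align}
  \bra\Phi s\ot Z_0\ket\Phi=0\qquad(s\in S). \label{eq:Z0}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(i): The lower bound is Corollary~\ref{cor:converse}. For the upper bound take
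$\chi=\chi_P$ with $P=(I+Z_0)/\lambda$. By~\eqref{eq:chi} and~\eqref{eq:Z0}, the
marginal $\rho'=P$ has norm $1$, and $\chi^\dag s\chi=\lambda^{-1}\Tr(s)I$ for
$s\in S$. So $\chi^\dag Y'\chi=\lambda^{-1}\TrA Y'\ot I$ for every $S$-matrix $Y'$, and
Lemma~\ref{lem:switch} applies with $\mu=(M-3)/\lambda$.

(ii): This is proved in Appendix~\ref{app:one}.

(iii): Put
\begin{align}
  W=\frac{I+(d-2)Q}d,\qquad X=\frac{MI+(d-2)Q}d,\qquad
  y=(I\ot\sqrt W)\,y_d\,(I\ot\sqrt W).
\end{align}
Then $y\in S_d\ot\lin\hB$ and $y\ge\proj{\sqrt W}$. By~\eqref{eq:yd},
$\TrA(Ey)=\frac1dI$ and $\TrA(Qy)=\frac{d-1}dI$. Hence
\begin{align}
  \TrA(X^{-1}y)=\Big(\frac1M+\frac{d-1}{M+d-2}\Big)I.
\end{align}
Let $\psi$ be any encoding of size $M$. For every $m$,
\begin{align}
  \sum_{m'}\TrA(W\tau_{m'})
  =\frac Md\rho+\frac{d-2}d\sum_{m'}\TrA(Q\tau_{m'})\ \ge\ \TrA(X\tau_m).
\end{align}
Let $\Lambda>0$ be the norm of the left side. The two parts of Lemma~\ref{lem:lower}
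give
\begin{align}
  \Lambda\le\dsw(T_\psi)\Big(\frac1M+\frac{d-1}{M+d-2}\Big)\Lambda.
\end{align}
Thus $\dsw(T_\psi)\ge M(M+d-2)/(dM+d-2)$, which equals the stated bound.

Finally, (ii) shows that the left side of~\eqref{eq:one} is at most $1$. By (iii) it is
at least $(d-1)(d-2)/d^2$ for every $d$.
\end{proof}

Part (i) gives a second proof of~\eqref{eq:activation}, with an explicit helper of
dimension at most $n^2M^3$. Part (iii) shows that the supremum need not be attained.

\begin{corollary}
Every non-commutative graph $T$ satisfies
$\dsw(S_3\ot T)\ge\ea(S_3\ot T)+\frac12$.
\end{corollary}
\begin{proof}
With $M=\ea(S_3\ot T)\ge1$, Theorem~\ref{thm:cost}(iii) gives
$3\dsw(T)\ge M+2M/(3M+1)$.
\end{proof}

\section{Unassisted codes and classical helpers}
\label{sec:fail}

The classical theorem~\eqref{eq:adrsw} needs no entanglement and only classical
helpers. Imposing either restriction on~\eqref{eq:activation} can make the supremum
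arbitrarily small.

\begin{theorem}\label{thm:fail}
(i) All non-commutative graphs $S\subseteq\lin\hA$ and $T$ satisfy
$\alpha(S\ot T)\le n\,\dsw(T)$. For $S=\C I$,
\begin{align}
  \sup_T\frac{\alpha(S\ot T)}{\dsw(S\ot T)}=\frac1n.
\end{align}
(ii) Every classical graph $H$ satisfies
$\ea(S_d\ot S_H)\le\frac2d\,\dsw(S_d\ot S_H)$. Moreover $\Theta_*(S_d)\le2$.
\end{theorem}

For (ii) we use a version of Lov\'asz's argument with a handle vector~\cite{lovasz};
see~\cite{btw} for other non-commutative forms of it. Note that the partial trace below
is over $\hB$, whereas in~\eqref{eq:min} it is over $\hA$.

\begin{lemma}\label{lem:handle}
If $y\in S\ot\lin\hB$ satisfies $y\ge\proj\Phi$ and $\TrB y\le\mu I$, then
$\ea(S)\le\mu$.
\end{lemma}
\begin{proof}
Take a code with $\Tr\rho=1$, and regard its codewords as operators
$\psi_m:\hE\to\hA\ot\hR$. By~\eqref{eq:vec}, $\psi_m^\dag y\psi_{m'}=0$ for $m\ne m'$.
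So the projectors $\Pi_m$ onto the ranges of the operators $\sqrt y\,\psi_m$ are
mutually orthogonal. The Hilbert--Schmidt norms satisfy
$\norm{\sqrt y\,\psi_m}_2^2\le\mu$.

Choose $\ket u$ of norm at most $1$ with $\sqrt y\ket u=\ket\Phi$. The operator
$\phi_m=\bra\Phi\psi_m$ satisfies $\phi_m\phi_m^\dag=\rho$ and
$\phi_m=\bra u\Pi_m\sqrt y\,\psi_m$. By Cauchy--Schwarz,
\begin{align}
  1=(\Tr\phi_m^\dag\phi_m)^2
  \le\mu\,\norm{\Pi_m(\ket u\ot\phi_m)}_2^2
  =\mu\Tr\big(\Pi_m(\proj u\ot\rho)\big).
\end{align}
Summing over $m$ gives $M\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(i): By Lemma~\ref{lem:helper}(ii), an unassisted code gives an encoding
$\psi_m:\hK\to\hA$ with $\dsw(T_\psi)\le\dsw(T)$. Let $\Psi$ be the row of the operators
$\psi_m/\norm{\psi_m}$, and take $Y_{mm'}=I/(\norm{\psi_m}\norm{\psi_{m'}})$. Then
$I+\psi^\dag Y\psi\ge\Psi^\dag\Psi$, so
\begin{align}
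  \dsw(T_\psi)\ge\norm{\Psi\Psi^\dag}\ge\Tr(\Psi\Psi^\dag)/n\ge M/n.
\end{align}
For $S=\C I$ we have $\dsw(S)=n^2$ and $\alpha(S)=n$~\cite{dsw}. So the ratio is at
most $1/n$, with equality for $T=\C$.

(ii): A standard form of $\vartheta(H)$ provides a matrix $F$ that dominates the
all-ones matrix in the semidefinite order, has $F_{ii}=\vartheta(H)$, and vanishes on
distinct non-adjacent pairs. The operator
$y_H=\sum_{ij}F_{ij}\ket i\bra j\ot\ket i\bra j$ satisfies the hypotheses of
Lemma~\ref{lem:handle} for $S_H$, with $\mu=\vartheta(H)=\dsw(S_H)$.
By~\eqref{eq:yd}, $y_d$ satisfies them for $S_d$ with $\mu=2$. These hypotheses are
preserved by tensor products, with the values of $\mu$ multiplied. Apply the lemma to
$y_d\ot y_H$ and to $y_d^{\ot k}$.
\end{proof}

So $S_d$ has capacity at most $2$. Yet by Corollary~\ref{cor:minimal} it multiplies the
capacity of a suitable helper by at least $d-\epsilon$, for any $\epsilon>0$.

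\section{Conclusion and open questions}

The duality relation for $\dsw$ is witnessed by entanglement-assisted codes. This gives
$\dsw(S,W)$ an operational meaning, and it settles the activation problem
of~\cite{stahlke}: activation holds for $\ea$ and fails for $\alpha$. The worst-case
asymptotic error is exactly one unit of the helper's $\dsw$. Some finer questions
remain.

The supremum in~\eqref{eq:one} is approached as $\dsw(S)\to\infty$. Among graphs with
$\dsw(S)=d$, an integer, we only know that it lies between $(d-1)(d-2)/d^2$ and $1$.
What is its value? What is the best constant that holds for all $M$ at once, in place
of the $3$ in Theorem~\ref{thm:cost}(i)?

Our helpers are not the complement itself. We have not decided whether the literal
analogue of the diagonal independent set exists, that is, whether
$\ea(S\ot\overline{S^c})\ge n^2$ for all $S$.

Finally, what is $\sup_T\alpha(S\ot T)/\dsw(T)$? Does one of the theta functions
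of~\cite{btw} satisfy~\eqref{eq:adrsw} for unassisted codes?

\appendix
\section{The optimal additive constant}
\label{app:one}

We prove Theorem~\ref{thm:cost}(ii). Two changes to Lemma~\ref{lem:switch} each save
one unit. First, the pairs are replaced by a regular simplex, which tests all messages
at once. Second, another simplex is added to cancel most of the identity term
in~\eqref{eq:Tpsi}.

If $\lambda=1$, part (i) already suffices. So assume $\lambda>1$, and put
\begin{align}
  a=\frac{M-1}\lambda\ge8,\qquad\eta=1-\frac3a,\qquad
  c=\eta\Big(1-\frac1\lambda\Big)\in(0,1).
\end{align}

\subsection{The encoding}

Split the operator $Z_0$ of Section~\ref{sec:cost} into its positive and negative
parts, $Z_0=Z_+-Z_-$. Put
\begin{align}
  P_+=Z_+/(\lambda-1),\qquad P_-=Z_-,\qquad P=P_++P_-,\qquad\chi_\pm=\chi_{P_\pm}.
\end{align}
Then $P_+P_-=0$ and $\norm{P_-}\le\norm{P_+}=\norm P=1$. By~\eqref{eq:chi}
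and~\eqref{eq:Z0}, for $s\in S$,
\begin{align}
  \chi_-^\dag s\chi_-=(\lambda-1)\chi_+^\dag s\chi_+,\qquad
  \chi_P^\dag s\chi_P=\lambda\,\chi_+^\dag s\chi_+,\qquad
  \TrA\chi_+\chi_-^\dag=0. \label{eq:pm}
\end{align}

Let $\ket{w_1},\dots,\ket{w_M}$ be unit vectors in $\hV=\C^{M-1}$ with pairwise inner
products $-1/(M-1)$, and let $\Pi_m=I-\proj{w_m}$. Define two families of operators
into $\hA\ot\hV\ot\hR'\ot\hR'$:
\begin{align}
  h_m&=\ket{w_m}\ot\chi_P\ot\sqrt{P_+}&&\text{on }\hB\ot\hR',\\
  b_m&=\Pi_m\ot\sqrt P\ot\chi_+&&\text{on }\hV\ot\hR'\ot\hB.
\end{align}
Define $h_m^-$ and $b_m^-$ in the same way, with $P$ replaced by $P_-$. Then
\begin{align}
  \TrA(h_mh_m^\dag+b_mb_m^\dag)=I\ot P\ot P_+,\qquad
  \TrA(h_m^-h_m^{-\dag}+b_m^-b_m^{-\dag})=I\ot P_-\ot P_+. \label{eq:marg}
\end{align}
If $E_-$ is the support projector of $P_-$, acting on the first factor $\hR'$, then
$h_m^-=E_-h_m$ and $b_m^-=E_-b_m=b_mE_-$.

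With $\Gamma=\sqrt\eta\,I_\hV\ot\sqrt P$, set
\begin{align}
  \psi_m=\begin{pmatrix}
    h_m\ot\sqrt{P_+}&b_m\ot\sqrt{P_+}&0&0\\
    0&\Gamma\ot h_m^-&\Gamma\ot b_m^-&0\\
    0&0&0&\chi_+
  \end{pmatrix}.
\end{align}
The columns, numbered $0$ to $3$, are the summands of $\hK$. The rows are the summands
of $\hR$. Both nonzero entries of column $1$ have domain $\hV\ot\hR'\ot\hB\ot\hR'$.

By~\eqref{eq:marg}, the diagonal blocks of $\TrA\psi_m\psi_m^\dag$ do not depend on
$m$. The only off-diagonal blocks that could be nonzero come from column $1$. They
contain the tensor factor $\TrA\chi_+\chi_-^\dag$ or its adjoint, and so they vanish
by~\eqref{eq:pm}. Hence $\psi$ is an encoding.

\subsection{Consequences of feasibility}

Let $Y$ be an $S$-matrix such that $Z=\psi^\dag Y\psi\ge-I$. Define
\begin{align}
  N=a^{-1}\chi_+^\dag Y\chi_+,\qquad\Pi=\sum_m\proj m\ot\Pi_m,\qquad
  D=a\,\Pi N\Pi-cN,\qquad C=b^\dag Yh.
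\end{align}
Here $N$ acts on $\C^M\ot\hB\ot\hH$ and is extended by the identity on $\hV$ where
needed. Since $Y$ has zero diagonal blocks, \eqref{eq:pm} gives
\begin{align}
  h^\dag Yh&=-N\ot P_+,& b^\dag Yb&=a\,\Pi N\Pi\ot P,\\
  h^{-\dag}Yh^-&=-(1-\lambda^{-1})N\ot P_+,& b^{-\dag}Yb^-&=a\,\Pi N\Pi\ot P_-.
\end{align}
Also $b^{-\dag}Yh^-=E_-C$. So the nonzero blocks of $Z$, up to adjoints, are
\begin{align}
  Z_{00}&=-N\ot P_+\ot P_+,& Z_{10}&=C\ot P_+,& Z_{11}&=D\ot P\ot P_+,\nonumber\\
  Z_{21}&=\Gamma^2\ot E_-C,& Z_{22}&=\Gamma^2\ot a\,\Pi N\Pi\ot P_-,& Z_{33}&=aN.
\end{align}
From $Z_{00}\ge-I$ and $Z_{33}\ge-I$ we obtain
\begin{align}
  -a^{-1}I\le N\le I. \label{eq:N}
\end{align}

We next bound $D$. For any vector $\xi$, write $\xi'=\Pi\xi$ and $\xi''=\xi-\xi'$. The
triangle inequality, \eqref{eq:N}, and Cauchy--Schwarz give
\begin{align}
  \norm{\sqrt{I-N}\,\xi}^2
  \le\Big(\norm{\sqrt{I-N}\,\xi'}+\sqrt{1+a^{-1}}\,\norm{\xi''}\Big)^2
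  \le(2+a^{-1})\Big(\norm{\sqrt{I-N}\,\xi'}^2+\norm{\xi''}^2\Big).
\end{align}
This says that $I-N\le(2+a^{-1})(I-\Pi N\Pi)$. Since $a\ge8$, we have
$(c+a/3)(2+a^{-1})\le a$. Therefore
\begin{align}
  (a-c)I-D-\tfrac a3(I-N)=a(I-\Pi N\Pi)-(c+\tfrac a3)(I-N)\ge0. \label{eq:D}
\end{align}
In particular $D\le aI$.

To bound $C$, restrict $I+Z\ge0$ to the summands $0$ and $1$, and then to an
eigenvector of the last factor $P_+$ with eigenvalue $1$. This gives
\begin{align}
  \begin{pmatrix}I-N\ot P_+&C^\dag\\ C&I+D\ot P\end{pmatrix}\ge0.
\end{align}
The lower right block is at most $(1+a)I$. Taking a Schur complement and
using~\eqref{eq:N},
\begin{align}
  C^\dag C\le(1+a)(I-N\ot P_+)\le a(1+a^{-1})^2I. \label{eq:C}
\end{align}

\subsection{The norm bound}

Let $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$, and put $B=P\ot(I-N\ot P_+)\ge0$ on summand $1$.
By~\eqref{eq:C} we have $\norm{Z_{10}}^2\le a(1+a^{-1})^2$ and
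$Z_{21}^\dag Z_{21}\le(1+a)B$. The arithmetic--geometric mean inequality then gives
\begin{align}
  2|\bra{\xi_1}Z_{10}\ket{\xi_0}|
  &\le a\norm{\xi_0}^2+(1+a^{-1})^2\norm{\xi_1}^2,\\
  2|\bra{\xi_2}Z_{21}\ket{\xi_1}|
  &\le\tfrac a3\bra{\xi_1}B\ket{\xi_1}+3(1+a^{-1})\norm{\xi_2}^2.
\end{align}
By~\eqref{eq:D} and $a/3\le a-c$,
\begin{align}
  Z_{11}+\tfrac a3B
  =P\ot\Big[\big(D+\tfrac a3(I-N)\big)\ot P_++\tfrac a3(I-P_+)\Big]\le(a-c)I.
\end{align}
By~\eqref{eq:N} we also have $Z_{00}\le a^{-1}I$, $Z_{22}\le(a-3)I$ and $Z_{33}\le aI$.
Adding these estimates,
\begin{align}
  \bra\xi Z\ket\xi\le
  \Big(a+\frac1a\Big)\norm{\xi_0}^2
  +\Big(a-c+\Big(1+\frac1a\Big)^2\Big)\norm{\xi_1}^2
  +\Big(a+\frac3a\Big)\norm{\xi_2}^2+a\norm{\xi_3}^2.
\end{align}
Since $c\ge1-1/\lambda-3/a$, each of the four coefficients is at most
$a+1/\lambda+6/a$. Finally $a+1/\lambda=M/\lambda$, so~\eqref{eq:Tpsi} gives
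\begin{align}
  \dsw(T_\psi)\le\frac M\lambda+1+\frac{6\lambda}{M-1}.
\end{align}
With Lemma~\ref{lem:helper}(i), this proves Theorem~\ref{thm:cost}(ii). \qed

\end{document}
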